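\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Bdd}{\mathcal{O}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\PNC}{\mathsf{PNC}^1}
\newcommand{\CNC}{\mathsf{C}_{=}\mathsf{NC}^1}
\newcommand{\ANC}{\textup{\textsf{a-NC}}^1_{=}}
\newcommand{\AC}{\mathsf{AC}}
\DeclareMathOperator{\sel}{sel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On equality tests in arithmetic circuits}
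\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that all equality tests in an arithmetic circuit over the integers, however deeply they are nested, can be replaced by one sign test at the output, at the cost of a constant factor in size and depth. Over any field of characteristic zero, they can also be replaced by a single layer of equality tests, at the cost of a constant factor in depth.

It follows that arithmetic $\NC$, the class of languages decided by arithmetic circuits of logarithmic depth with equality tests, is contained in deterministic logarithmic space. This answers a question going back to Allender. It also follows that this class coincides with the oracle hierarchy over $\CNC$, and that arithmetic expressions with equality tests can be evaluated in logarithmic space regardless of their depth.
\end{abstract}

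\section{Introduction}

Most algebraic algorithms branch: they choose a pivot, or treat a degenerate configuration separately, according to whether some intermediate result vanishes. The standard model for parallel algorithms of this kind is the \emph{arithmetic network}, or \emph{arithmetic-Boolean circuit}, of von zur Gathen~\cite{vzG}. It is an arithmetic circuit with additional gates that test whether a value is zero.
\medskip

For circuits without tests, the relation to Boolean computation is well understood. Borodin~\cite{Borodin} showed that a Boolean circuit of depth $d\ge\log n$ can be evaluated in space $O(d)$. The values in an arithmetic circuit over $\ZZ$ can have $2^d$ digits, but the same space bound holds, by the results of Ben-Or and Cleve~\cite{BC} and of Chiu, Davida and Litow~\cite{CDL}. In particular, the classes $\CNC$ and $\PNC$ of~\cite{CMTV} are contained in deterministic logarithmic space~$\Log$. These are defined by applying one equality test, respectively one sign test, to the output of a circuit of logarithmic depth.
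\medskip

If equality tests are allowed anywhere in such a circuit, one obtains \emph{arithmetic $\NC$}, denoted by $\ANC$. The question of whether this class is still contained in~$\Log$ goes back to Allender's survey~\cite{Allender}. Datta, Mahajan, Rao, Thomas and Vollmer~\cite{DMRTV} placed the oracle hierarchies over $\CNC$ and $\PNC$ in~$\Log$. This covers networks with a bounded number of tests on each path, but leaves the general case open.

The difficulty is that a path may contain logarithmically many tests. Resolving them level by level takes space $O(\log^2 n)$. One can do better by reducing modulo primes with $O(\log n)$ digits and applying the tree evaluation algorithm of Cook and Mertz~\cite{CM}, which gives space $O(\log n\log\log n)$. We know of no smaller bound that follows from earlier work.
\medskip

Here we prove that $\ANC\subseteq\PNC\subseteq\Log$ holds. More generally, we show that Borodin's bound is valid for arithmetic networks over $\ZZ$ of any depth. We also prove that nesting tests gives no additional power, so that $\ANC$ is equal to the oracle hierarchy over $\CNC$.

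The proof is elementary. We replace the test of a value $f$ by the rational function $Yf^2/(Yf^2+1)$, where $Y$ is large. If $f$ is known up to an error of order $1/Y$, then so is the result. One parameter $Y$ therefore serves for all tests at once, and the errors need not be removed until the very end.

Replacing tests by rational functions is an idea of Beigel, Reingold and Spielman~\cite{BRS}, which Ogihara~\cite{Ogihara} applied to nested queries. Their functions approximate the sign, and their degrees grow with the length of the operands. What matters here is that the degree is two. Computing with a formal perturbation is familiar from approximative complexity~\cite{Buergisser}. Reading off a decision from the position of an extreme non-zero coefficient, as we do in Theorem~\ref{T:OneLayer}, is the method used for the rank of a matrix in~\cite{Mulmuley,ABO}.

Networks with nested \emph{sign} tests are also considered in~\cite{DMRTV}. We do not settle whether these can be evaluated in logarithmic space. Our results apply to them when the number of sign tests on each path is bounded.
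\bigskip

Section~\ref{S:Background} contains the definitions and the known results that we use. In Section~\ref{S:Perturbed} we introduce perturbed tests and express the value of a network as the limit of a quotient of two polynomials. Section~\ref{S:Evaluation} turns this description into algorithms for networks and for expressions. The consequences for complexity classes are drawn in Section~\ref{S:Classes}.

\section{Background}\label{S:Background}

\subsection{Circuits and networks}\label{S:Networks}

\begin{definition}
A \emph{network} is a finite directed acyclic graph with a distinguished \emph{output} vertex. Each vertex, or \emph{gate}, is one of the following:
\begin{enumerate}
\item[(a)] a \emph{leaf}, which has no predecessor and is labelled by one of the variables $X_1,\ldots,X_n$ or one of the constants $0,1,-1$;
\item[(b)] an addition or a multiplication, with two predecessors, which may coincide;
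\item[(c)] a \emph{test}, with one predecessor, which applies the function $\tau$ given by $\tau(0)=0$ and $\tau(a)=1$ for $a\ne0$.
\end{enumerate}
A \emph{circuit} is a network without tests. The \emph{size} of a network is its number of gates. The \emph{depth} of a gate is the length of a longest path ending in it, and the depth of the network is that of its output.
\end{definition}

For a field $K$ and $x\in K^n$, each gate $g$ has a value $v_g(x)\in K$. We write $\Net(x)$ for the value of the output of the network $\Net$. If $x$ is integral, so are all values.

\begin{remark}
The model of~\cite{vzG} has further types of gates, all of which can be removed at the cost of a constant factor in size and depth. Boolean gates are expressed by $1-b$ and $bb'$, and selection gates by
\[
 \sel(b,a_0,a_1)=a_0+b\,(a_1-a_0)\;.
\]
To accommodate inversion, one represents each value as a fraction $p/q$ with $q\neq0$ and applies tests to the numerator. With the convention $0^{-1}=0$, the inverse of $p/q$ has numerator $q\,\tau(p)$ and denominator $p+1-\tau(p)$.
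\end{remark}

\subsection{Complexity classes}

A family $(\Net_n)_{n\ge0}$, where $\Net_n$ is a network in $n$ variables, is called \emph{shallow} if $\Net_n$ has depth $O(\log n)$ and can be computed from $1^n$ in space $O(\log n)$. In particular, its size is polynomial.

\begin{definition}
Let $A\subseteq\{0,1\}^*$. In the following conditions, $x$ ranges over all words and $n$ is the length of $x$.
\begin{enumerate}
\item[(a)] $A\in\ANC$ if there is a shallow family of networks such that $x\in A$ is equivalent to $\Net_n(x)\ne0$.
\item[(b)] $A\in\CNC$ if there is a shallow family of circuits such that $x\in A$ is equivalent to $\Net_n(x)=0$.
\item[(c)] $A\in\PNC$ if there is a shallow family of circuits such that $x\in A$ is equivalent to $\Net_n(x)>0$.
\end{enumerate}
The \emph{oracle hierarchy} $\AC^0(\CNC)$ consists of the languages decided by logspace-uniform Boolean circuits of polynomial size, bounded depth and unbounded fan-in, with oracle gates for finitely many languages in $\CNC$.
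\end{definition}

Stricter notions of uniformity are also in use. They can only make $\ANC$ smaller, so the inclusion in $\Log$ proved below holds for them too.

\subsection{Arithmetic in small space}

Integers are written in binary, and $N$ always denotes the total length of the input to an algorithm. The output is written to a write-only tape, which does not count towards the space used.

\begin{theorem}[\cite{BC,CDL,HAB}]\label{T:Known}\mbox{}
\begin{enumerate}
\item[(a)] Sums and products of lists of integers or of polynomials in $\ZZ[Y]$, and division of integers with remainder, can be computed in space $O(\log N)$.
\item[(b)] Given a circuit of depth $d$ and integer values for its variables, the value of its output can be computed in space $O(d+\log N)$.
\end{enumerate}
\end{theorem}

Part (b) combines two results. By~\cite{BC}, the value is an entry of a product of at most $4^d$ matrices of size $3\times3$, which can be multiplied out modulo small primes. By~\cite{CDL}, the binary expansion can be recovered from the residues in space logarithmic in its length.

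We compose space-bounded algorithms in the usual way, recomputing a digit of an intermediate result whenever it is needed. All intermediate results below have length $2^{O(d)}N^{O(1)}$, so a pointer into one of them takes space $O(d+\log N)$. The depth $d$ itself can be found in this space, by running through the paths that end in the output and storing one bit for each edge.

\subsection{Balancing expressions}\label{S:Balancing}

Fix a finite set of operation symbols, including constants. A \emph{context} is an expression in which exactly one leaf has been replaced by a hole $\square$. A \emph{tree straight-line program} is a directed acyclic graph in which each vertex denotes an expression or a context. Each is formed from the expressions $t,t_1,\ldots,t_r$ and contexts $c,c'$ denoted by its predecessors in one of the following ways, where $f$ is a symbol of arity $r\ge0$:
\begin{equation}\label{E:Rules}
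 f(t_1,\ldots,t_r)\;,\qquad
 f(t_1,\ldots,t_{i-1},\square,t_{i+1},\ldots,t_r)\;,\qquad
 c(t)\;,\qquad c(c'(\square))\;.
\end{equation}

\begin{theorem}[\cite{GL}]\label{T:Balancing}
Given an expression of length $N$, one can compute in space $O(\log N)$ a tree straight-line program of depth $O(\log N)$ whose output denotes this expression.
\end{theorem}

\section{Perturbed tests}\label{S:Perturbed}

In this section, $K$ is an arbitrary field, $Y$ is an indeterminate, and $\Net$ is a network of size $s$ and depth at most $d$ in the variables $X=(X_1,\ldots,X_n)$.

\begin{notation}
The \emph{degree} of a non-zero element of $K(Y)$ is the degree of its numerator minus that of its denominator, and we put $\deg0=-\infty$. The elements of degree at most $0$ form a subring $\Bdd$ of $K(Y)$. For each $f\in\Bdd$, there is a unique element $\lim f$ of $K$ satisfying $\deg(f-\lim f)\le-1$. The map $\lim\colon\Bdd\to K$ is a ring homomorphism.
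\end{notation}

\begin{lemma}\label{L:Test}
For $f\in\Bdd$, one has $Yf^2+1\ne0$. The \emph{perturbed test}
\[
 \tau_Y(f):=\frac{Yf^2}{Yf^2+1}
\]
lies in $\Bdd$ and satisfies $\lim\tau_Y(f)=\tau(\lim f)$.
\end{lemma}
\begin{proof}
If $\lim f\ne0$, then $\deg f=0$, so $Yf^2+1$ has degree $1$. Hence $\tau_Y(f)-1=-1/(Yf^2+1)$ has degree $-1$, and the limit is $1$.

If $\lim f=0$, then $\deg f\le-1$, so $\deg(Yf^2)\le-1$. Hence $Yf^2+1$ has degree $0$ and $\tau_Y(f)$ has degree at most $-1$, and the limit is $0$.
\end{proof}

\begin{example}
The square is what allows tests to be nested. The network $\tau(1-\tau(X))$ has the value $1$ at $x=0$ and the value $0$ elsewhere. Perturbing both tests gives
\[
 \tau_Y\big(1-\tau_Y(x)\big)=\frac{Y}{Y+(Yx^2+1)^2}\;,
\]
which has the correct limit for every $x$. The function $Yf/(Yf+1)$ also has the correct limit for every constant $f$. However, using it for both tests gives $Y/(Y+Yx+1)$, whose limit is $1/(1+x)$ for $x\ne-1$.
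\end{example}

We now perturb every test of $\Net$ and keep track of numerators and denominators.

\begin{definition}\label{D:PQ}
For each gate $g$ of $\Net$, define $P_g,Q_g\in\ZZ[X,Y]$ recursively as follows, where $a$ and $b$ denote the predecessors of $g$:
\[
\begin{array}{l|c|c}
 g & P_g & Q_g\\ \hline
 \text{leaf with label } z & z & 1\rule{0pt}{2.6ex}\\
 \text{addition} & P_aQ_b+P_bQ_a & Q_aQ_b\\
 \text{multiplication} & P_aP_b & Q_aQ_b\\
 \text{test} & YP_a^2 & YP_a^2+Q_a^2
\end{array}
\]
We write $P$ and $Q$ for the polynomials associated with the output.
\end{definition}

\begin{lemma}\label{L:Size}
The polynomials $P$ and $Q$ have degree less than $2^d$ in $Y$. They are computed by circuits in the variables $X,Y$ of size at most $4s+2$ and depth at most $3d$, which can be obtained from $\Net$ in logarithmic space.
\end{lemma}
\begin{proof}
If the polynomials of the predecessors of $g$ have degree at most $e$ in $Y$, then $P_g$ and $Q_g$ have degree at most $2e+1$. The first claim follows by induction. For the second, add two leaves labelled $Y$ and $1$. Each of the last three rows of the table is then realised by at most four gates, arranged in at most three layers.
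\end{proof}

\begin{proposition}\label{P:Limit}
For every $x\in K^n$, the polynomial $Q(x,Y)\in K[Y]$ is non-zero, the quotient $P(x,Y)/Q(x,Y)$ lies in $\Bdd$, and one has
\[
 \Net(x)=\lim\frac{P(x,Y)}{Q(x,Y)}\;.
\]
In particular, $\Net(x)\ne0$ holds if and only if $\deg P(x,Y)\ge\deg Q(x,Y)$.
\end{proposition}
\begin{proof}
We show by induction on the depth of $g$ that $Q_g(x,Y)\ne0$, and that $f_g:=P_g(x,Y)/Q_g(x,Y)$ is an element of $\Bdd$ with limit $v_g(x)$. This is clear for a leaf.

If $g$ is an addition or a multiplication, then $Q_g(x,Y)$ is a product of non-zero polynomials, and $f_g$ equals $f_a+f_b$ or $f_af_b$, respectively. The claim follows, as $\lim$ is a ring homomorphism.

If $g$ is a test, then $Q_g(x,Y)=Q_a(x,Y)^2\,(Yf_a^2+1)$, which is non-zero by Lemma~\ref{L:Test}, and $f_g=\tau_Y(f_a)$. The same lemma gives $f_g\in\Bdd$ and $\lim f_g=\tau(v_a(x))=v_g(x)$.

The last statement holds because an element of $\Bdd$ has a non-zero limit precisely when its degree is $0$.
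\end{proof}

For integer inputs, the limit can be found by substituting one sufficiently large number for $Y$.

\begin{proposition}\label{P:Specialise}
Let $B\ge1$, let $x\in\ZZ^n$ satisfy $|x_i|\le B$ for all $i$, and let $M\ge(2B)^{2^{d+2}}$. Then one has $Q(x,M)>0$ and
\[
 \left|\frac{P(x,M)}{Q(x,M)}-\Net(x)\right|\le\frac14\;.
\]
\end{proposition}
\begin{proof}
As $M>0$, the table in Definition~\ref{D:PQ} shows inductively that $Q_g(x,M)>0$ holds for every gate $g$.

For $F\in\ZZ[Y]$, let $\|F\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Put $h_g=\max\{\|P_g(x,Y)\|,\|Q_g(x,Y)\|\}$. We have $h_g\le B$ for a leaf. For any other gate we have $2h_g\le(2h)^2$, where $h$ is the largest value of $h_a$ among its predecessors $a$. Hence
\[
 \|P(x,Y)\|,\ \|Q(x,Y)\|\ \le\ H:=\tfrac12(2B)^{2^d}\;.
\]
Note that $H\ge1$ and $M\ge(2H)^4\ge16H^2$.

Let $v=\Net(x)$, let $e=\deg Q(x,Y)$, and let $R=P(x,Y)-v\,Q(x,Y)$. By Proposition~\ref{P:Limit} with $K=\QQ$, we have $\deg R<e$. If $e=0$, then $R=0$ and we are done, so assume $e\ge1$.

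The leading coefficient of $Q(x,Y)$ is a non-zero integer, and its product with $v$ is a coefficient of $P(x,Y)$. Thus $|v|\le H$, whence $\|R\|\le H+H^2\le2H^2$. We obtain
\[
 |R(M)|\le2H^2M^{e-1}
 \qquad\text{and}\qquad
 |Q(x,M)|\ge M^e-HM^{e-1}\ge\tfrac12M^e\;.
\]
The quantity to be estimated is $|R(M)/Q(x,M)|\le4H^2/M\le\frac14$.
\end{proof}

\section{Evaluating networks}\label{S:Evaluation}

We first extend Theorem~\ref{T:Known}(b) to networks. We then treat prime fields, sign tests, and expressions of arbitrary depth.

\begin{theorem}\label{T:Space}
Given a network $\Net$ of depth $d$ and a vector $x$ of integers, the value $\Net(x)$ can be computed in space $O(d+\log N)$.
\end{theorem}
\begin{proof}
Put $B=2^N$ and $M=(2B)^{2^{d+2}}$. The binary expansion of $M$ is a one followed by $2^{d+2}(N+1)$ zeros, so it can be written in space $O(d+\log N)$. By Lemma~\ref{L:Size} and Theorem~\ref{T:Known}(b), the integers $p=P(x,M)$ and $q=Q(x,M)$ can be computed in space $O(d+\log N)$ as well. Proposition~\ref{P:Specialise} gives
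\[
 \Net(x)=\left\lfloor\frac{2p+q}{2q}\right\rfloor\;.
\]
As $p$ and $q$ have $2^{O(d)}N$ digits, the claim follows from Theorem~\ref{T:Known}(a).
\end{proof}

\begin{example}
Let $S\subseteq\QQ^r$ be a semigroup in which the coordinates of a product are computed from those of its factors by fixed networks, possibly with inversion gates. For instance, $S$ may be the monoid of linear relations on $\QQ^k$, each represented by a matrix in reduced row echelon form, since Gaussian elimination in a fixed dimension is performed by a fixed network.

Bracketing two words in a balanced way, and summing the squared differences of the coordinates of their values, gives a network of logarithmic depth that vanishes precisely when the words represent the same element. So every finitely generated subsemigroup of $S$ has its word problem in~$\Log$. For groups of rational matrices, this is a result of Lipton and Zalcstein~\cite{LZ}.
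\end{example}

Over a finite field we cannot specialise $Y$ to a large number, so we compare degrees instead. This requires the coefficients of $P$ and $Q$.

\begin{notation}\label{N:Coefficients}
Let $\Net$ have depth at most $d$, where $d\ge1$, and put $m=2^d$. Using Lemma~\ref{L:Size}, write $P=\sum_{k<m}p_k(X)Y^k$ and $Q=\sum_{k<m}q_k(X)Y^k$. For $0\le j,k<m$, let $\lambda_{k,j}\in\ZZ$ be the coefficient of $Y^k$ in
\[
 (-1)^{m-1-j}\binom{m-1}{j}\prod_{0\le i<m,\ i\ne j}(Y-i)\;.
\]
Lagrange interpolation at $0,\ldots,m-1$ gives the identities
\begin{equation}\label{E:Lagrange}
 (m-1)!\,p_k=\sum_{j<m}\lambda_{k,j}\,P(X,j)\;,\qquad
 (m-1)!\,q_k=\sum_{j<m}\lambda_{k,j}\,Q(X,j)
\end{equation}
in $\ZZ[X]$. The integers $\lambda_{k,j}$ have $O(md)$ digits and can be computed in space $O(d)$ by Theorem~\ref{T:Known}(a).
\end{notation}

\begin{proposition}\label{P:Finite}
Given a prime $\ell$ in binary, a network $\Net$ of depth $d$ and $x\in\FF_\ell^n$, one can decide in space $O(d+\log N)$ whether $\Net(x)=0$ holds over $\FF_\ell$.
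\end{proposition}
\begin{proof}
Represent $x$ by a vector of integers. By \eqref{E:Lagrange}, Lemma~\ref{L:Size} and Theorem~\ref{T:Known}, the integers $p_k(x)$ and $q_k(x)$, and then their residues modulo $\ell$, can be computed in space $O(d+\log N)$. These residues determine the degrees of $P(x,Y)$ and $Q(x,Y)$ in $\FF_\ell[Y]$. Now apply Proposition~\ref{P:Limit} with $K=\FF_\ell$.
\end{proof}

A \emph{sign test} is a gate whose value is $1$ if its argument is positive and $0$ otherwise.

\begin{corollary}\label{C:Sign}
Consider networks of depth $d$ that may also contain sign tests, with at most $k$ sign tests on any path to the output. These can be evaluated at integer inputs in space $O\big((k+1)(d+\log N)\big)$.
\end{corollary}
\begin{proof}
Replace each sign test by a new variable. If the test is joined to the output by a path containing no further sign test, give the variable the value of the test; otherwise give it the value $0$. This does not change the output. Which case applies can be decided in space $O(d+\log N)$ by running through all paths.

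Now apply Theorem~\ref{T:Space}, computing the value of a new variable by a recursive call whenever it is read. The call evaluates the argument of the sign test, which has at most $k-1$ sign tests on any path leading to it. So the recursion has at most $k+1$ levels, each using space $O(d+\log N)$.
\end{proof}

\begin{remark}
There is no analogue of Lemma~\ref{L:Test} for sign tests. Suppose that $F\in\QQ(Z,Y)$ is such that $\lim F(a,Y)$ exists for all $a\in\ZZ$. Comparing the leading coefficients in $Y$ of its numerator and denominator shows that, for all but finitely many $a$, this limit is given by one rational function of $a$. It therefore cannot be $1$ for all $a>0$ and $0$ for all $a<0$.
\end{remark}

For expressions, no assumption on the depth is needed. The proof extends Brent's balancing argument~\cite{Brent} to tests.

\begin{theorem}\label{T:Expressions}
The value of an expression formed from integers by the operations $+$, $\times$, $\sel$ and $\tau$ can be computed in space $O(\log N)$.
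\end{theorem}
\begin{proof}
Expanding each integer by Horner's rule, we may assume that the only constants are $0$, $1$ and $-1$. By Theorem~\ref{T:Balancing}, we obtain a tree straight-line program of depth $O(\log N)$ for the expression. In view of Theorem~\ref{T:Space}, it suffices to simulate each of the rules \eqref{E:Rules} by a network of bounded size.

We represent an expression by its value. We represent a context by a tuple $(\sigma,a,b,u,v)\in\{0,1\}\times\ZZ^4$ for which the function $\ZZ\to\ZZ$ defined by the context is
\[
 \Phi(z)=\begin{cases}
   az+b & \text{if } \sigma=0,\\
   \sel\big(\tau(az+b),u,v\big) & \text{if } \sigma=1.
 \end{cases}
\]
A fixed network computes $\Phi(z)$ from $z$ and the tuple, using one more selection to distinguish the cases. This deals with the third rule, and the first rule is immediate.

Consider the second rule. The context $\tau(\square)$ is represented by $(1,1,0,0,1)$. The operations $+$, $\times$ and $\sel$ are affine in each argument separately. The function $\varphi$ obtained from one of them by fixing all but one argument is thus represented by $(0,\varphi(1)-\varphi(0),\varphi(0),0,0)$.

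For the fourth rule, let $\Phi$ and $\Phi'$ be represented by $(\sigma,a,b,u,v)$ and $(\sigma',a',b',u',v')$. Then $\Phi\circ\Phi'$ is represented by
\[
 (\sigma,\,aa',\,ab'+b,\,u,\,v)\quad\text{if }\sigma'=0,
 \qquad
 \big(1,\,a',\,b',\,\Phi(u'),\,\Phi(v')\big)\quad\text{if }\sigma'=1.
\]
Both tuples are computed by fixed networks, and five selections controlled by $\sigma'$ choose between them.
\end{proof}

\section{Arithmetic $\NC$}\label{S:Classes}

We now give two ways of removing nested tests from a network. The first preserves the size up to a constant factor. The second uses only equality tests and is valid for all inputs from a field of characteristic zero.

\begin{theorem}\label{T:OneSign}
For every network $\Net$ of size $s$ and depth $d$, there is a circuit $\mathcal C$ of size $O(s)$ and depth at most $4d+9$ such that, for all $x\in\{0,1\}^n$, one has
\[
 \Net(x)\ne0\quad\Longleftrightarrow\quad\mathcal C(x)>0\;.
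\]
The circuit $\mathcal C$ can be computed from $\Net$ in space $O(d+\log N)$.
\end{theorem}
\begin{proof}
Apply a test to the output of $\Net$. The resulting network has depth $d+1$ and takes values in $\{0,1\}$. Let $P$ and $Q$ be its polynomials, and let $M=2^{2^{d+3}}$. By Proposition~\ref{P:Specialise} with $B=1$, we have $\Net(x)\ne0$ if and only if $2P(x,M)-Q(x,M)>0$.

The number $M$ is obtained from $1+1$ by $d+3$ squarings, so it is computed in depth $d+4$. Substitute it for $Y$ in the circuits of Lemma~\ref{L:Size}, which have depth at most $3(d+1)$. Two further layers compute $2P-Q$. The total depth is at most $4d+9$, and the size is $O(s)$ since $d\le s$.
\end{proof}

\begin{theorem}\label{T:OneLayer}
For every network $\Net$ of depth at most $d$, where $d\ge1$, there is a network $\Net'$ of depth $O(d)$ with the following properties.
\begin{enumerate}
\item[(a)] No path in $\Net'$ contains more than one test.
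\item[(b)] For every field $K$ of characteristic zero and every $x\in K^n$, one has $\Net'(x)=\tau(\Net(x))$.
\end{enumerate}
The network $\Net'$ can be computed from $\Net$ and $d$ in space $O(d+\log N)$.
\end{theorem}
\begin{proof}
We use Notation~\ref{N:Coefficients}, and we write $\hat p_k=(m-1)!\,p_k$ and $\hat q_k=(m-1)!\,q_k$.

An integer with $b\ge2$ digits is the value of a circuit of depth $O(\log b)$. Indeed, up to sign it is a sum of at most $b$ powers of two, each a product of at most $b$ factors $1+1$, and both the sum and the products can be balanced. Applying this to the integers $j$ and $\lambda_{k,j}$, we see from \eqref{E:Lagrange} and Lemma~\ref{L:Size} that $\hat p_k$ and $\hat q_k$ are computed by circuits of depth $O(d)$. These can be written down in space $O(d+\log N)$.

As $(m-1)!$ is non-zero in $K$, Proposition~\ref{P:Limit} shows that $\Net(x)\ne0$ is equivalent to
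\begin{equation}\label{E:Degrees}
 \bigvee_{0\le k<m}\Big(\hat p_k(x)\ne0\ \wedge\bigwedge_{k<j<m}\hat q_j(x)=0\Big)\;.
\end{equation}
So we can take for $\Net'$ the network
\[
 1-\prod_{0\le k<m}\Big(1-\tau(\hat p_k)\prod_{k<j<m}\big(1-\tau(\hat q_j)\big)\Big)\;,
\]
with all products balanced.
\end{proof}

\begin{corollary}\label{C:Hierarchy}
One has $\ANC=\AC^0(\CNC)$.
\end{corollary}
\begin{proof}
In a Boolean circuit of bounded depth with oracle gates, replace each oracle gate by its defining circuit followed by $1-\tau$, and express each conjunction or disjunction by a balanced product. This yields a shallow family of networks, so $\AC^0(\CNC)\subseteq\ANC$.

Conversely, let $(\Net_n)$ be a shallow family of networks. Choose an integer $c$ such that $d(n)=c\lceil\log_2(n+2)\rceil$ bounds the depth of $\Net_n$, and put $m(n)=2^{d(n)}$. Since $n+m(n)$ is strictly increasing, a word has at most one decomposition $xz$ with $|z|=m(|x|)$. By the proof of Theorem~\ref{T:OneLayer}, the two languages
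\[
 \Big\{xz:\sum_k z_k\,\hat p_k(x)=0\Big\}
 \qquad\text{and}\qquad
 \Big\{xz:\sum_k z_k\,\hat q_k(x)=0\Big\}
\]
belong to $\CNC$, where $\hat p_k$ and $\hat q_k$ are the polynomials associated with $\Net_{|x|}$. Taking for $z$ the unit vectors, we see that \eqref{E:Degrees} is a Boolean circuit of bounded depth with oracle gates for these two languages.
\end{proof}

It remains to record the answer to the question from~\cite{Allender}.

\begin{corollary}\label{C:Main}
One has $\ANC\subseteq\PNC\subseteq\Log$.
\end{corollary}
\begin{proof}
Theorem~\ref{T:OneSign} turns a shallow family of networks into a shallow family of circuits, which gives the first inclusion. The second follows from Theorem~\ref{T:Known}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allender}
E.~Allender.
Arithmetic circuits and counting complexity classes.
In \emph{Complexity of Computations and Proofs}, Quaderni di Matematica 13, pages 33--72, 2004.

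\bibitem{ABO}
E.~Allender, R.~Beals and M.~Ogihara.
The complexity of matrix rank and feasible systems of linear equations.
\emph{Comput. Complexity} 8 (1999), 99--126.

\bibitem{BRS}
R.~Beigel, N.~Reingold and D.~Spielman.
PP is closed under intersection.
\emph{J. Comput. System Sci.} 50 (1995), 191--202.

\bibitem{BC}
M.~Ben-Or and R.~Cleve.
Computing algebraic formulas using a constant number of registers.
\emph{SIAM J. Comput.} 21 (1992), 54--58.

\bibitem{Borodin}
A.~Borodin.
On relating time and space to size and depth.
\emph{SIAM J. Comput.} 6 (1977), 733--744.

\bibitem{Brent}
R.~P. Brent.
The parallel evaluation of general arithmetic expressions.
\emph{J. ACM} 21 (1974), 201--206.

\bibitem{Buergisser}
P.~B\"urgisser.
The complexity of factors of multivariate polynomials.
\emph{Found. Comput. Math.} 4 (2004), 369--396.

\bibitem{CMTV}
H.~Caussinus, P.~McKenzie, D.~Th\'erien and H.~Vollmer.
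Nondeterministic $\mathrm{NC}^1$ computation.
\emph{J. Comput. System Sci.} 57 (1998), 200--212.

\bibitem{CDL}
A.~Chiu, G.~Davida and B.~Litow.
Division in logspace-uniform $\mathrm{NC}^1$.
\emph{RAIRO Theor. Inform. Appl.} 35 (2001), 259--275.

\bibitem{CM}
J.~Cook and I.~Mertz.
Tree evaluation is in space $O(\log n\cdot\log\log n)$.
In \emph{Proc. 56th ACM Symposium on Theory of Computing}, 2024.

\bibitem{DMRTV}
S.~Datta, M.~Mahajan, B.~V.~R. Rao, M.~Thomas and H.~Vollmer.
Counting classes and the fine structure between $\mathrm{NC}^1$ and L.
\emph{Theoret. Comput. Sci.} 417 (2012), 36--49.

\bibitem{GL}
M.~Ganardi and M.~Lohrey.
A universal tree balancing theorem.
\emph{ACM Trans. Comput. Theory} 11(1), Article~1.

\bibitem{vzG}
J.~von zur Gathen.
Parallel arithmetic computations: a survey.
In \emph{Mathematical Foundations of Computer Science 1986}, Lecture Notes in Comput. Sci. 233, pages 93--112. Springer, 1986.

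\bibitem{HAB}
W.~Hesse, E.~Allender and D.~A.~M. Barrington.
Uniform constant-depth threshold circuits for division and iterated multiplication.
\emph{J. Comput. System Sci.} 65 (2002), 695--716.

\bibitem{LZ}
R.~J. Lipton and Y.~Zalcstein.
Word problems solvable in logspace.
\emph{J. ACM} 24 (1977), 522--526.

\bibitem{Mulmuley}
K.~Mulmuley.
A fast parallel algorithm to compute the rank of a matrix over an arbitrary field.
\emph{Combinatorica} 7 (1987), 101--104.

\bibitem{Ogihara}
M.~Ogihara.
The PL hierarchy collapses.
\emph{SIAM J. Comput.} 27 (1998), 1430--1437.

\end{thebibliography}

\end{document}
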